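\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\e{\varepsilon}\def\d{\delta}\def\s{\sigma}\def\n{\nabla}\def\p{\partial}
\def\O{\Omega}\def\w{\omega}\def\k{\kappa}\def\R{\mathbb{R}}\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}\def\cI{\mathcal{I}}\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}\def\cQ{\mathcal{Q}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\cY{\mathcal{Y}}\def\en{\mathrm{e}}\def\ddt{\frac{d}{dt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Unconditional modulation]{Unconditional stabilization of modulated profiles in the monokinetic limit of alignment models}
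\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rescaled velocity profile of the kinetic Cucker-Smale model with strong local alignment stabilizes in the monokinetic limit, with no assumption on the kinetic solutions. For the Fokker-Planck scheme with Knudsen number $\e$, noise $\s$ and resolution $\d$, the entropy relative to the Gaussian is of order $\e^2+\s^2+\d^4/\e^2$. For the Vlasov scheme the profile converges at rate $\e$ in every $C^k$ norm away from vacuum, and in $L^1$ globally. Both rates are sharp. In the absence of vacuum this proves the non-oscillation conditions assumed by Chertock, Shvydkoy and Teolis. An example shows that with vacuum their global Wasserstein estimate can fail when those conditions are dropped.
\end{abstract}

\maketitle

\section{Introduction}

The pressureless Euler-alignment system
\begin{equation}\label{e:EAS}
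\p_t\rho+\n\cdot(\rho u)=0,\qquad \p_t u+u\cdot\n u=\cA(\rho,u):=(u\rho)_\phi-u\rho_\phi
\end{equation}
describes a flock of density $\rho$ and velocity $u$ whose agents follow the Cucker-Smale law \cite{CS}. We work on the torus $\O=\T^n$ of period $2\pi$. The kernel $\phi\geq0$ is smooth and even, and $\rho_\phi=\rho*\phi$. The system arises as $\e\to0$ from the kinetic model of Ha and Tadmor \cite{HT} supplemented by a stiff local force,
\begin{equation}\label{e:kin}
\p_t f^\e+v\cdot\n_x f^\e+\n_v\cdot\big(((u^\e\rho^\e)_\phi-\rho^\e_\phi v)f^\e\big)
=\frac1\e\n_v\cdot\big((v-u^\e_\d)f^\e+\s\n_vf^\e\big).
\end{equation}
Here $\rho^\e$ and $\rho^\e u^\e$ are the density and momentum of $f^\e$, and $u^\e_\d$ is a filtration of $u^\e$ at scale $\d$. We call \eqref{e:kin} the Fokker-Planck scheme when $\s,\d>0$, and the Vlasov scheme when $\s=0$ and $u^\e_\d=u^\e$.

For fixed $\s>0$ the limit is isothermal. It was justified by Karper, Mellet and Trivisa \cite{KMT15}, and recently for nonlinear alignment by Shvydkoy and Tan \cite{ST}, with relative entropy of order $\e$. For $\s=0$ the solution collapses onto $f=\rho\,\d_0(v-u)$, see Kang and Vasseur \cite{KV}, Figalli and Kang \cite{FK}, and Shvydkoy \cite{S-book,S-EA}. To see the shape of the collapse one writes
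\begin{equation}\label{e:mod}
f^\e(t,x,v)=\w^{-n}g^\e\Big(t,x,\frac{v-m^\e(t,x)}{\w}\Big)
\end{equation}
and asks whether $g^\e$ converges. Such rescalings were used in numerical methods by Rey and Tan \cite{RT} and by Chertock, Tan and Yan \cite{CTY}. See also \cite{Bl} for a concentration profile in a run-and-tumble model.

The closest work is that of Chertock, Shvydkoy and Teolis \cite{CST}. They introduced the modulated velocity
\begin{equation}\label{e:m}
\p_tm^\e+m^\e\cdot\n m^\e=(u^\e\rho^\e)_\phi-\rho^\e_\phi m^\e+\frac1\e(u^\e_\d-m^\e),\qquad m^\e(0)=u_0,
\end{equation}
and identified the limiting profiles. For the Fokker-Planck scheme with $\d=\e^2$ and no vacuum, they bound the entropy of $g^\e$ relative to the Gaussian by $C(\s\log\frac1\s+\e)$. For the Vlasov scheme they obtain $W_1(g^\e,g)\lesssim\e^{\theta/4}$, where $\theta<1$ is such that $|\n_xg_0|\lesssim g_0^\theta$. Both theorems assume the non-oscillation condition
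\begin{equation}\label{e:nonosc}
\sup_\e\big(\|\n u^\e\|_\infty+\|\n^2u^\e\|_\infty\big)<\infty
\end{equation}
on the unknown solutions, and unconditional stabilization is left open there for both schemes. We settle this problem for smooth data, on any time interval on which \eqref{e:EAS} has a smooth solution.

First, consider the Fokker-Planck scheme and put $\nu=\d^2/\e$. In Theorem~\ref{t:mono} we improve the bound $\s\log\frac1\s+\e+\d/\e$ of \cite[Theorem 2.2]{CST} for $W_2^2(f^\e,f)$ to $\s+\nu$, with vacuum allowed. In Theorem~\ref{t:FP} we show that for non-vacuous data \eqref{e:nonosc} holds and
\[
\cH(g^\e|\rho\mu)\lesssim\e^2+\s^2+\nu^2,
\]
where $\mu$ is the standard Gaussian. The three small parameters $\e,\s,\nu$ need not be related, and Theorem~\ref{t:sharp} gives a matching lower bound. The proof is a perturbation of a fluid solution with a micro-macro energy estimate, in the tradition of Caflisch \cite{Ca} and Guo \cite{Gu}. The new point is uniformity as $\s\to0$. Velocity errors are divided by $\sqrt\s$, so the filtration cannot be treated as an error. We keep it in the fluid system and use its dissipation.

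Second, we prove in Theorem~\ref{t:V} that for the Vlasov scheme $g^\e-g=O(\e)$ in all $C^k$ norms away from vacuum, and that $g^\e\to g$ in $L^1$ for every smooth compactly supported initial profile. The modulated system loses a derivative. Using Alinhac's good unknown \cite{Al}, we show that high norms grow at most like $e^{Kt/\e}$, with $K$ independent of the order. Each lost derivative comes with a factor $e^{-t/\e}$, so finitely many steps remove this growth. Section~\ref{s:ex} shows that the rate $\e$ is optimal, and that near vacuum $W_1(g^\e,g)$ can be exponentially large.

We assume that the mollifier in the filtration has a finite second moment. The definition in \cite{CST} also allows heavier tails, which we do not treat.

\subsection{Notation}
Throughout, $(\rho,u)$ is a smooth solution of \eqref{e:EAS} on $[0,T]$ of unit mass, with data $(\rho_0,u_0)$, and $X_t$ is the flow of $u$. Constants may depend on this solution, on $T$, on the kernels, on the initial profile and on the number of derivatives. They do not depend on $\e,\s,\d$ unless indicated. We write $\|\cdot\|_k$ and $\ip\cdot\cdot_k$ for the $H^k$ norm and product, $|\cdot|_k$ for the $C^k$ norm, $W_p$ for Wasserstein distances, and $\cH(g|g')=\int g\log(g/g')$. We use the standard product, composition and commutator estimates in $H^k$, $k>n/2$, see \cite{Ma}. Set
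\[
a=(u\rho)_\phi,\quad b=\rho_\phi,\quad a^\e=(u^\e\rho^\e)_\phi,\quad b^\e=\rho^\e_\phi,\quad A^\e=a^\e-a-(b^\e-b)u,
\]
and $I_p=(\int|v-u|^pf^\e)^{1/p}$. For both schemes,
\begin{equation}\label{e:forces}
W_2(\rho^\e,\rho)(t)\leq C\int_0^tI_2\,d\tau,\qquad |a^\e-a|_k+|b^\e-b|_k\leq C_k\big(I_2+W_2(\rho^\e,\rho)\big).
\end{equation}
The first bound is of the type used in \cite{FK}. It holds because the pull-back of $\rho^\e$ by $X_t$ starts from $\rho_0$ and solves a continuity equation with speed at most $C|u^\e-u|\circ X_t$. The second follows from $\rho^\e u^\e-\rho u=\rho^\e(u^\e-u)+(\rho^\e-\rho)u$.

\section{The Fokker-Planck scheme}

In this section $\mu(\xi)=(2\pi)^{-n/2}e^{-|\xi|^2/2}$, $\k=\sqrt\s$, and
\[
f^\e(0,x,v)=\k^{-n}\rho_0(x)\,\mu\big((v-u_0(x))/\k\big).
\]
For fixed $\e,\s,\d>0$, equation \eqref{e:kin} has a unique global classical solution, continuous in time in all polynomially weighted Sobolev spaces; see \cite[Theorem 2.1]{CST} and \cite{S-EA}. This is our $f^\e$.

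\subsection{Stability of the filtration}
Let $\psi(z)=c(1+|z|^2)^{-(n+\alpha)/2}$, $\alpha>2$, have unit mass on $\R^n$. Let $J$ be convolution with $\psi_\d=\d^{-n}\psi(\cdot/\d)$, acting on periodic functions. The filtration is
\[
u^\e_\d=F_{\rho^\e}u^\e,\qquad F_\rho u=J\Big(\frac{J(\rho u)}{J\rho}\Big).
\]
The kernel is even, has a finite second moment, and satisfies $(1+|z|)|\n\psi|\leq C\psi$. It is a mixture of Gaussians, so $0\leq\hat\psi\leq1$. Put $\tau_zy=y(\cdot-z)-y$ and
\[
[y]_k^2=\d^{-2}\int_{\R^n}\psi_\d(z)\|\tau_zy\|_k^2\,dz.
\]
These properties, together with $\n Jy=\int\n\psi_\d\,\tau_zy\,dz$, give
\begin{equation}\label{e:J}
[y]_k\leq C\min\{\|y\|_{k+1},\d^{-1}\|y\|_k\},\qquad \|\n Jy\|_k\leq C[y]_k,\qquad
\ip{y-J^2y}{y}_k\geq\ip{y-Jy}{y}_k=\frac{\d^2}2[y]_k^2 .
\end{equation}
The Constantin-E-Titi identity \cite{CET} reads
\[
\cC(y,y'):=J(yy')-Jy\,Jy'=\int\psi_\d\,\tau_zy\,\tau_zy'\,dz-(Jy-y)(Jy'-y').
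\]
Hence, for $k>n/2$,
\begin{equation}\label{e:C}
\|\cC(y,y')\|_k\leq C\d^2[y]_k[y']_k,\qquad F_\rho u-u=(J^2-1)u+J\Big(\frac{\cC(\rho,u)}{J\rho}\Big).
\end{equation}
For our smooth solution with $\rho>0$, Taylor's formula and dominated convergence yield
\begin{equation}\label{e:visc}
\frac1\e(F_\rho u-u)=\nu\Big(\frac{c_\psi}\rho\n\cdot(\rho\n u)+o(1)\Big),\qquad c_\psi=\int z_1^2\psi\,dz,
\end{equation}
in every $C^k$, uniformly in time, as $\d\to0$. Thus $\nu$ plays the role of a viscosity.

The next lemma compares two filtrations. The density has one derivative less than the velocity, and the term $\nu[r]_{s-1}^2$ compensates for this.

\begin{lemma}\label{l:filter}
Let $s>n/2+2$ be an integer and $\d,\nu\leq1$. Let $(R,U)$ and $(R+r,U+W)$ be smooth solutions of the continuity equation such that
\[
\|R\|_{s+1}+\|U\|_{s+1}\leq M,\qquad R,\ R+r\geq 1/M,\qquad \|r\|_{s-1}+\|W\|_s\leq1.
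\]
Define
\[
\cN=\|r\|_{s-1}^2+\nu[r]_{s-1}^2,\qquad \cG=\frac1\e\big[(F_{R+r}-1)(U+W)-(F_R-1)U\big].
\]
Then, with $C=C(M,s)$,
\begin{gather}
\dot\cN+2\ip\cG W_s\leq C(\cN+\|W\|_s^2),\label{e:f1}\\
\e\|\cG\|_s\leq C(\|r\|_{s-1}+\|W\|_s),\qquad \|\cG\|_{s-2}\leq C\nu(\|r\|_s+\|W\|_s).\label{e:f2}
\end{gather}
\end{lemma}

\begin{proof}
Put $V=U+W$ and $\Lambda=\|r\|_{s-1}+[r]_{s-1}+\|W\|_s$. By \eqref{e:C}, $\e\cG=(J^2-1)W+JQ$, where
\[
Q=\frac{\cC(r,V)+\cC(R,W)}{J(R+r)}-\frac{\cC(R,U)\,Jr}{J(R+r)\,JR},\qquad \|Q\|_{s-1}\leq C\d^2\Lambda.
\]
The bounds \eqref{e:f2} follow from \eqref{e:J}, from $\|JQ\|_s\leq C\d^{-1}\|Q\|_{s-1}$, and from $\|(J^2-1)W\|_{s-2}\leq C\d^2\|W\|_s$. Also,
\[
|\ip{JQ}W_s|\leq C\|Q\|_{s-1}\|JW\|_{s+1}\leq C\d^2\Lambda(\|W\|_s+[W]_s).
\]
Using the last inequality in \eqref{e:J} we obtain
\begin{equation}\label{e:diss}
2\ip\cG W_s\leq-\frac\nu2[W]_s^2+C(\cN+\|W\|_s^2).
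\end{equation}

The difference of the densities solves $\p_tr+\n\cdot(rV+RW)=0$. For $|\beta|\leq s-1$, the function $y=\p^\beta r$ therefore satisfies $\p_ty+V\cdot\n y=q$. Here $q$ is the sum of $-\p^\beta\n\cdot(RW)$ and of products $\p^\gamma\n V\,\p^{\gamma'}r$ with $|\gamma|+|\gamma'|\leq s-1$. The $L^2$ norm of such a product is at most $C\|\n V\|_{s-1}\|r\|_{s-1}$. Applying this bilinear bound also to finite differences, we get
\begin{gather*}
\|q\|_0\leq C(\|r\|_{s-1}+\|W\|_s),\\
[q]_0\leq C\big([V]_s\|r\|_{s-1}+\|V\|_s[r]_{s-1}+[RW]_s\big)\leq C(\Lambda+[W]_s).
\end{gather*}
The first bound gives $\ddt\|r\|_{s-1}^2\leq C(\cN+\|W\|_s^2)$. Next, as a function of $(t,x,z)$, the difference $\tau_zy$ solves
\[
(\p_t+V(x)\cdot\n_x-\tau_zV\cdot\n_z)\tau_zy=\tau_zq.
\]
Multiply by $\psi_\d(z)\tau_zy$ and integrate. Since $|\n_z\cdot(\psi_\d\tau_zV)|\leq C|V|_1\psi_\d$, we find $\ddt[y]_0^2\leq C[y]_0^2+2[y]_0[q]_0$. Summation over $\beta$ gives
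\[
\dot\cN\leq\frac\nu2[W]_s^2+C(\cN+\|W\|_s^2).
\]
Adding \eqref{e:diss} proves \eqref{e:f1}.
\end{proof}

\subsection{The monokinetic limit}
Let $\en(f^\e|u)=\frac12I_2^2$ be the modulated energy, and let $\hat g^\e=\k^nf^\e(t,x,u^\e+\k\xi)$ be the profile centered at the native velocity. Vacuum is allowed in the following result.

\begin{theorem}\label{t:mono}
For all $\e,\s,\d>0$ and $t\leq T$,
\[
W_2^2(f^\e,f)+\en(f^\e|u)+W_2^2(\rho^\e,\rho)+W_1^2(\rho^\e u^\e,\rho u)\leq C\Big(\s+\frac{\d^2}\e\Big).
\]
Moreover, $\int_0^T\cH(\hat g^\e|\rho^\e\mu)\,dt\leq C(\e+\d^2/\s)$.
\end{theorem}

\begin{proof}
We normalize the hybrid energy of \cite{CST} as
\[
\cF=\s\int f^\e\log f^\e+\en(f^\e|u)+\frac{n\s}2\log(4\pi\s)+\s\log|\O|.
\]
Then $\cF(0)\leq C\s$. The entropy of $f^\e$ relative to the probability density $|\O|^{-1}(4\pi\s)^{-n/2}e^{-|v-u|^2/4\s}$ is non-negative, which says that $\cF\geq\frac12\en(f^\e|u)$. Let
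\[
\cI=\int\frac{|\s\n_vf^\e+(v-u^\e)f^\e|^2}{f^\e},\qquad \cQ(y,y')=\int_\O\rho^\e y\cdot(y'-F_{\rho^\e}y')\,dx.
\]
Differentiating $\cF$ and completing the square in the stiff terms, we obtain
\[
\dot\cF+\frac1\e\cI=n\s\int b^\e\rho^\e+\int(v-u)\cdot\big(A^\e-b^\e(v-u)-(v-u)\cdot\n u\big)f^\e-\frac1\e\cQ(u^\e-u,u^\e).
\]
The form $\cQ$ is symmetric, and
\[
\cQ(y,y)=\int_\O\Big(J(\rho^\e|y|^2)-\frac{|J(\rho^\e y)|^2}{J\rho^\e}\Big)dx=\int_\O\min_{c\in\R^n}J(\rho^\e|y-c|^2)(x)\,dx\geq0.
\]
The choice $c=u(x)$ gives $\cQ(u,u)\leq C\d^2$. Hence $-\cQ(u^\e-u,u^\e)\leq\frac14\cQ(u,u)\leq C\d^2$. By \eqref{e:forces},
\[
\dot\cF+\frac1\e\cI\leq C\Big(\cF+\int_0^t\cF\,d\tau+\s+\nu\Big),
\]
and so $\cF+\frac1\e\int_0^t\cI\leq C(\s+\nu)$. Each distance in the statement is at most $C(I_2+W_2(\rho^\e,\rho))$, so the first claim follows from \eqref{e:forces}. The second follows from the logarithmic Sobolev inequality $\cI\geq2\s\cH(\hat g^\e|\rho^\e\mu)$.
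\end{proof}

\subsection{Modulation analysis}
Now $g^\e$ is defined by \eqref{e:mod} and \eqref{e:m} with $\w=\k$.

\begin{theorem}\label{t:FP}
Suppose $\rho_0>0$, and let $k\geq2$. There is $c_k>0$ such that, whenever $\e+\s+\nu\leq c_k$, equation \eqref{e:m} has a classical solution on $[0,T]$, and for all $t\leq T$
\begin{gather}
|\rho^\e-\rho|_k+|u^\e-u|_k+|m^\e-u|_k\leq C(\s+\nu),\label{e:FP1}\\
\cH(g^\e|\rho\mu)\leq C(\e^2+\s^2+\nu^2).\label{e:FP2}
\end{gather}
\end{theorem}

In particular \eqref{e:nonosc} holds. At the resolution $\d=\e^2$ used in \cite{CST}, the entropy is $O(\e^2+\s^2)$.

\begin{proof}
Fix an integer $s>n/2+k+6$.

\emph{Step 1: the fluid solution.} Let $(R,U)$ solve
\begin{equation}\label{e:fluid}
\p_tR+\n\cdot(RU)=0,\qquad \p_tU+U\cdot\n U+\s\n\log R=\cA(R,U)+\frac1\e(F_R-1)U
\end{equation}
with data $(\rho_0,u_0)$. In the variables $(\k\log R,U)$ this is a symmetric hyperbolic system with nonlocal terms of order zero. It has a local smooth solution, which continues as long as these variables are bounded in $H^S$, $S=s+3$; see \cite[Chapter 2]{Ma}. Put $r=R-\rho$, $W=U-u$ and $\lambda=\log(R/\rho)$. Then
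\begin{align*}
\p_t\lambda+U\cdot\n\lambda+\n\cdot W&=-W\cdot\n\log\rho,\\
\p_tW+U\cdot\n W+\s\n\lambda&=-W\cdot\n u+\cA(R,U)-\cA(\rho,u)+\cG+\Big[\frac1\e(F_\rho-1)u-\s\n\log\rho\Big],
\end{align*}
where $\cG$ is as in Lemma~\ref{l:filter}, with base solution $(\rho,u)$ and index $S$. The bracket is $O(\s+\nu)$ in $H^S$ by \eqref{e:visc}. Let $Y=\|W\|_S^2+\s\|\lambda\|_S^2+\cN$. In $\dot Y$ the terms $\s\ip{\n\lambda}W_S$ and $\s\ip{\n\cdot W}\lambda_S$ cancel. As long as $Y$ is below a small fixed constant, \eqref{e:f1} gives
\begin{equation}\label{e:Y}
\dot Y\leq CY+C(\s+\nu)Y^{1/2},\qquad Y(0)=0.
\end{equation}
Hence, for small $\s+\nu$, the solution exists on $[0,T]$ and
\begin{equation}\label{e:RU}
\|R-\rho\|_{s+2}+\|U-u\|_{s+3}\leq C(\s+\nu).
\end{equation}

\emph{Step 2: the equation for the remainder.} Define $H$ by
\[
\k^nf^\e(t,x,U+\k\xi)=R\,\mu(\xi)H(t,x,\xi).
\]
For functions of $(x,\xi)$, $\|\cdot\|_s$ now denotes the norm of $H^s(\O;L^2(\mu))$. The adjoint of $\n_\xi$ is $\n^*=\xi-\n_\xi$. The operator $N=\n^*\cdot\n_\xi$ has eigenvalue $l$ on Hermite polynomials of degree $l$. We will use the inequalities
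\begin{equation}\label{e:herm}
\|\xi h\|_s\leq C(\|h\|_s+\|\n_\xi h\|_s),\qquad \|yh\|_s\leq C\|y\|_s\|h\|_s\quad\text{for }y=y(x).
\end{equation}
Substituting into \eqref{e:kin} and using \eqref{e:fluid}, we find that $H(0)=1$ and
\begin{equation}\label{e:H}
(\p_t+U\cdot\n_x)H+\k\cK H+\n^*\cdot(B\xi H)+(b^\e-R_\phi)\n^*\cdot(\xi H)-E\cdot\n^*H+\frac1\e NH=0,
\end{equation}
where
\begin{gather*}
\cK=\xi\cdot\n_x+\n\log R\cdot\n_\xi,\qquad B\xi=\xi\cdot\n U+R_\phi\xi,\\
E=E_0+\frac{F_{\rho^\e}u^\e-F_RU}{\e\k},\qquad E_0=\frac{a^\e-(RU)_\phi-(b^\e-R_\phi)U}\k.
\end{gather*}

The norms we use are finite. To see this, regard \eqref{e:H} as a linear equation with known coefficients. The fields $B$ and $b^\e$ are bounded in $H^{s+1}$ uniformly in the parameters, so by \eqref{e:herm} their terms are absorbed by $N/\e$ for small $\e$. The field $E$ belongs to $C([0,T];H^{s+1})$, and its term is of lower order in $\xi$. Galerkin approximation in Hermite polynomials then gives a solution with $\|H\|_{s+1}\in L^\infty(0,T)$ and $\|\n_\xi H\|_{s+1}\in L^2(0,T)$. By uniqueness for the linear Fokker-Planck equation, this is our $H$. Thus $\|H\|_s$ is continuous and the energy identity at level $s$ is justified.

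The only source of order one in \eqref{e:H} is $\n^*\cdot(B\xi)=B:(\xi\otimes\xi-\mathrm{Id})$, which is a Hermite polynomial of degree two. We remove it by setting
\begin{equation}\label{e:chi}
\chi=-\int_0^te^{-2(t-\tau)/\e}B(\tau):(\xi\otimes\xi-\mathrm{Id})\,d\tau,\qquad h=H-1-\chi.
\end{equation}
The coefficients of $\chi$ are $O(\e)$ in $H^{s+1}$. We have $h(0)=0$ and
\begin{multline}\label{e:h}
(\p_t+U\cdot\n_x)h+\k\cK h+\n^*\cdot(B\xi h)+\frac1\e Nh-E\cdot\xi\\
=E\cdot\n^*(\chi+h)-(b^\e-R_\phi)\n^*\cdot(\xi H)-\k\cK\chi-\cS,
\end{multline}
where $\cS=U\cdot\n_x\chi+\n^*\cdot(B\xi\chi)$. This function is even in $\xi$ and has zero mean, so it is orthogonal to $1$ and $\xi$.

\emph{Step 3: the energy estimate.} Write $h=p+j\cdot\xi+h^\perp$ with $h^\perp$ orthogonal to $1$ and $\xi$, and let $\cD=\|\n_\xi h^\perp\|_s^2$. Then $\|h^\perp\|_s^2\leq\cD$ and $\|\n_\xi h\|_s^2=\|j\|_s^2+\cD$. In this step
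\[
r=\rho^\e-R=Rp,\qquad W=u^\e-U=\k w,\qquad w=\frac j{1+p},
\]
and $\cN,\cG$ are as in Lemma~\ref{l:filter}, with base solution $(R,U)$ and index $s$. Put
\[
\cY=\|h\|_s^2+\s^{-1}\cN,
\]
and consider the maximal interval $[0,t^*]\subset[0,T]$ on which $\cY\leq\e^2$. There
\[
\|r\|_{s-1}+\|W\|_s\leq C\k\cY^{1/2},\qquad\|w-j\|_s\leq C\e\cY^{1/2},
\]
so the lemma applies. Note that $E=E_0+\k^{-1}\cG+\e^{-1}w$. By \eqref{e:f2},
\[
\|E_0\|_s+\|b^\e-R_\phi\|_s\leq C\cY^{1/2},\qquad \k^{-1}\|\cG\|_s+\|E\|_s\leq C\e^{-1}\cY^{1/2}.
\]
Take the product of \eqref{e:h} with $h$. The stiff linear terms give
\begin{align*}
-\frac1\e\|\n_\xi h\|_s^2+\ip Ej_s
&=-\frac\cD\e+\frac1\s\ip\cG W_s+\Big\langle E_0+\frac{w-j}\e,j\Big\rangle_s+\frac1\k\ip\cG{j-w}_s\\
&\leq-\frac\cD\e+\frac1\s\ip\cG W_s+C\cY.
\end{align*}
The operator $\xi\cdot\n_x$ is skew, and $|\ip{U\cdot\n_xh}h_s|\leq C\cY$. For the other terms we move $\n^*$ onto $h$ and use \eqref{e:herm}:
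\begin{align*}
\k|\ip{\n\log R\cdot\n_\xi h}h_s|+|\ip{B\xi h}{\n_\xi h}_s|&\leq C(\cY+\cD),\\
|\ip{E(\chi+h)}{\n_\xi h}_s|\leq C\e\|E\|_s\|\n_\xi h\|_s&\leq C(\cY+\cD),\\
|\ip{(b^\e-R_\phi)\xi H}{\n_\xi h}_s|\leq C\cY^{1/2}(1+\|\n_\xi h\|_s)\|\n_\xi h\|_s&\leq C(\cY+\cD),\\
\k|\ip{\cK\chi}h_s|+|\ip\cS{h^\perp}_s|&\leq\cY+C\s\e^2+\frac\cD{4\e}+C\e^3.
\end{align*}
For small $\e$ all terms containing $\cD$ are absorbed. Adding \eqref{e:f1} divided by $\s$, we arrive at
\[
\dot\cY\leq C\cY+C\e^2(\e+\s).
\]
Hence $\cY\leq C\e^2(\e+\s)\leq\e^2/2$ for small $\e+\s$. Therefore $t^*=T$, and
\begin{equation}\label{e:hbound}
\|h\|_s+\|w\|_s\leq C\e\sqrt{\e+\s}\quad\text{on }[0,T].
\end{equation}

\emph{Step 4: the macroscopic fields.} The native velocity solves
\begin{equation}\label{e:ue}
\p_tu^\e+u^\e\cdot\n u^\e+\s\Pi=\cA(\rho^\e,u^\e)+\frac1\e(F_{\rho^\e}-1)u^\e,
\end{equation}
where $\rho^\e\Pi=\n\cdot\big(R\int(\xi-w)\otimes(\xi-w)H\mu\,d\xi\big)$. By \eqref{e:RU} and \eqref{e:hbound},
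\begin{equation}\label{e:Pi}
\|\Pi-\n\log\rho\|_{s-1}\leq C(\e+\s+\nu).
\end{equation}
Repeat Step 1 for $(\rho^\e-\rho,u^\e-u)$ with index $s-1$, omitting $\lambda$ and treating $\s\Pi$ as a source. We again obtain \eqref{e:Y}, and so
\begin{equation}\label{e:macro}
\|\rho^\e-\rho\|_{s-2}+\|u^\e-u\|_{s-1}\leq Ct(\s+\nu).
\end{equation}
The difference $z=m^\e-u^\e$ has zero data and solves
\[
\p_tz+(u^\e+z)\cdot\n z+z\cdot\n u^\e+\Big(b^\e+\frac1\e\Big)z=\s\Pi.
\]
While $\|z\|_{s-1}\leq1$, we have $\ddt\|z\|_{s-1}\leq(C-\e^{-1})\|z\|_{s-1}+C\s$. Thus $m^\e$ exists on $[0,T]$ and $\|z\|_{s-1}\leq C\e\s$. This proves \eqref{e:FP1}.

Finally, $g^\e(t,x,\xi)=(R\mu H)(t,x,\xi+\zeta)$, where $\zeta=w+z/\k$ satisfies $|\zeta|_0\leq C\e\sqrt{\e+\s}$. Changing variables, and bounding the relative entropy by the $\chi^2$-divergence, we get
\[
\cH(g^\e|\rho\mu)=\cH(R\mu H|\rho\mu)+\int_\O\rho^\e\Big(\frac{|\zeta|^2}2-\zeta\cdot w\Big)dx
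\leq\int\Big(\frac{RH}\rho-1\Big)^2\rho\mu+C\e^2.
\]
Now \eqref{e:FP2} follows from \eqref{e:RU}, \eqref{e:chi} and \eqref{e:hbound}.
\end{proof}

\subsection{Optimality of the rate}

\begin{theorem}\label{t:sharp}
Suppose $\rho_0>0$ and $\phi\not\equiv0$. For each $t\in(0,T]$ we have $\cH(g^\e|\rho\mu)(t)\geq c(t)\e^2$, with $c(t)>0$, once $\e+\s+\nu$ is small enough. Suppose in addition that $\Delta\rho_0$ and $\Lambda_0=\sum_{i,j}\p_i\p_j(\rho_0\p_ju_{0,i})$ are linearly independent. Then for each sufficiently small $t>0$, and $\e+\s+\nu$ small enough,
\[
\cH(g^\e|\rho\mu)(t)\geq c(t)(\e^2+\s^2+\nu^2).
\]
\end{theorem}

\begin{proof}
Below, $o(1)$ refers to $\e+\s+\nu\to0$. By the Csisz\'ar-Kullback inequality,
\[
\cH(g^\e|\rho\mu)=\cH(g^\e|\rho^\e\mu)+\cH(\rho^\e|\rho)\geq\tfrac12\|g^\e-\rho^\e\mu\|_{L^1}^2+\tfrac12\|\rho^\e-\rho\|_{L^1}^2.
\]
For fixed $t>0$, \eqref{e:RU}, \eqref{e:chi}, \eqref{e:hbound} and the bound on $\zeta$ give
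\[
g^\e=\rho^\e\mu-\frac\e2\,\rho\mu\,(\n u+\rho_\phi\mathrm{Id}):(\xi\otimes\xi-\mathrm{Id})+\e\,o(1)\quad\text{in }L^1.
\]
The second term does not vanish, because the trace of $\n u+\rho_\phi\mathrm{Id}$ has integral $n\int\phi>0$. This proves the first claim.

Let $r=\rho^\e-\rho$ and $W=u^\e-u$. Subtract \eqref{e:EAS} from \eqref{e:ue}, and use \eqref{e:visc}, \eqref{e:Pi}, \eqref{e:macro} and the second bound in \eqref{e:f2} with index $s-2$. We obtain, in $C^1$,
\[
\p_tW=-\s\n\log\rho_0+\frac{c_\psi\nu}{\rho_0}\n\cdot(\rho_0\n u_0)+(\s+\nu)(O(t)+o(1)).
\]
The equation $\p_tr=-\n\cdot(\rho W+ru^\e)$ and \eqref{e:macro} first give $|r|_1\leq Ct^2(\s+\nu)$, and then
\[
r=\frac{t^2}2(\s\Delta\rho_0-c_\psi\nu\Lambda_0)+t^2(\s+\nu)(O(t)+o(1)).
\]
By linear independence, $\|r\|_{L^1}\geq ct^2(\s+\nu)$ when $t$ and the parameters are small.
\end{proof}

\section{The Vlasov scheme}

We now consider
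\begin{equation}\label{e:V}
\p_tf^\e+v\cdot\n_xf^\e+\n_v\cdot(\mathsf Ff^\e)=0,\qquad \mathsf F=a^\e-b^\e v+\frac1\e(u^\e-v),
\end{equation}
with $u^\e=0$ where $\rho^\e=0$. The data are
\[
f_0^\e=\e^{-n}g_0\big(x,(v-u_0)/\e\big),\qquad 0\leq g_0\in C_c^\infty(\O\times\R^n),\qquad\int g_0\,d\xi=\rho_0,
\]
and $\e\leq1$. Following \cite{CST}, we take $\w=\e e^{-t/\e}$ in \eqref{e:mod} and $u^\e_\d=u^\e$ in \eqref{e:m}. The expected limit solves
\begin{equation}\label{e:g}
\p_tg+u\cdot\n_xg-(\xi\cdot\n u+b\xi)\cdot\n_\xi g=nbg,\qquad g(0)=g_0.
\end{equation}
In this section, smooth means $C^\infty$ in the phase variables and $C^1$ in time.

\subsection{Admissible solutions}
In the presence of vacuum we work with weak solutions. A distributional solution $f^\e\geq0$ of \eqref{e:V} on $[0,T]$ is called \emph{admissible} if it is bounded, weakly continuous in time, has bounded support, and there is a function $q$ with $(f^\e)^2\leq q\leq C_\e f^\e$ that solves, in distributions,
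\begin{equation}\label{e:q}
\p_tq+v\cdot\n_xq+\n_v\cdot(\mathsf Fq)=n\Big(b^\e+\frac1\e\Big)q,\qquad q(0)=(f_0^\e)^2.
\end{equation}
Every Lipschitz solution with bounded support is admissible, with $q=(f^\e)^2$.

\begin{lemma}\label{l:weak}
An admissible solution exists for every $\e$. Every admissible solution satisfies, on $[0,T]$,
\begin{equation}\label{e:apriori}
|a^\e-a|_k+|b^\e-b|_k\leq C_k\e,\qquad |v-u|\leq C\e\ \text{ on }\operatorname{supp}f^\e.
\end{equation}
\end{lemma}

\begin{proof}
For existence we use the compactness method of \cite{KMT13}. Fix $\e$ and replace the local velocity in $\mathsf F$ by its filtration at scale $\d$, which we denote by $w_\d$. This field is smooth, and the resulting equation has a global smooth solution $f_\d$, see \cite{S-book,S-EA}. By the maximum principle, $f_\d$, its support and $w_\d$ are bounded independently of $\d$. Also, $f_\d^2$ solves the analogue of \eqref{e:q}. The averaging lemma \cite{DL} states that if $f_\d$ and $G_\d$ are bounded in $L^2$ and $(\p_t+v\cdot\n_x)f_\d=\n_v\cdot G_\d$, then the velocity averages of $f_\d$ against test functions are precompact in $L^2_{\rm loc}$. So, along a subsequence, the density and momentum converge strongly, while $f_\d\rightharpoonup f^\e$ and $f_\d^2\rightharpoonup q$ weakly-$*$.

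On $\{\rho^\e>0\}$, the inner quotient in the filtration converges to $u^\e$ in measure. The same holds for $w_\d$, because the quotient is bounded and $J1_{\{\rho^\e=0\}}\to1_{\{\rho^\e=0\}}$ in $L^1$. On $\{\rho^\e=0\}$, both $f_\d$ and $f_\d^2$ tend to zero in $L^1$. We may therefore pass to the limit in both equations. The bounds on $q$ follow from convexity and from $f_\d^2\leq C_\e f_\d$.

For the estimates, test \eqref{e:V} with $\Phi(v-u)$, where $\Phi=|\cdot|^p$ and $p\geq2$. We have
\[
\mathsf F-\p_tu-v\cdot\n u=A^\e-b^\e(v-u)-(v-u)\cdot\n u+\frac1\e(u^\e-v).
\]
By convexity the stiff term has a sign:
\[
\int\n\Phi(v-u)\cdot(u^\e-v)f^\e=\int\big(\n\Phi(v-u)-\n\Phi(u^\e-u)\big)\cdot(u^\e-v)f^\e\leq0.
\]
Hence $I_p(t)\leq C\e+\int_0^t(CI_p+|A^\e|_0)\,d\tau$, with $C$ independent of $p$. For $p=2$, Gr\"onwall's lemma and \eqref{e:forces} give $I_2\leq C\e$ and the first bound. Then $I_p\leq C\e$ for all $p$, and we let $p\to\infty$.
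\end{proof}

\subsection{Modulation with prescribed forces}
We first treat $a^\e$ and $b^\e$ as given functions. Equation \eqref{e:V} is then local in $x$, which will allow us to separate the vacuum from the rest of the flock.

\begin{proposition}\label{p:frozen}
Let $a^\e,b^\e\in C([0,T];C^\infty(\O))$ be given fields satisfying the first bound in \eqref{e:apriori} for all $k$. Let $0\leq g_0\in C^\infty_c$ have a strictly positive marginal $\int g_0\,d\xi$, not necessarily equal to $\rho_0$. Then, for small $\e$, equations \eqref{e:V} and \eqref{e:m} with these fields have smooth solutions on $[0,T]$. The profiles $g^\e$ have a common compact support, and for every $k$,
\[
|m^\e-u|_k+|u^\e-u|_k+|g^\e-g|_k\leq C_k\e.
\]
\end{proposition}

\begin{proof}
While the density is positive and the support is bounded, $u^\e$ has the same regularity in $x$ as $f^\e$. Iteration along characteristics therefore gives local smooth solutions $f^\e$ and $m=m^\e$. They continue as long as their $C^1$ norms, the support and $1/\rho^\e$ remain bounded. In modulated variables the equations read
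\begin{equation}\label{e:modsys}
\p_tm+m\cdot\n m=a^\e-b^\e m+e^{-t/\e}\bar\xi,\qquad \cT g^\e=nb^\e g^\e,
\end{equation}
where
\[
\bar\xi=\frac1{\rho^\e}\int\xi g^\e\,d\xi,\qquad \cT=\p_t+(m+\w\xi)\cdot\n_x-(\xi\cdot\n m+b^\e\xi)\cdot\n_\xi.
\]
Let $Y_k=|m-u|_{k+1}+|g^\e-g|_k$. We work on the maximal interval on which $Y_2\leq\gamma$, where $\gamma\leq1$ is fixed. There $\n m$ is bounded, so $g^\e$ is supported in a fixed ball $|\xi|\leq L$. The marginal of $g$ solves the continuity equation with velocity $u$, so it is bounded below. We choose $\gamma$ so small that $\rho^\e\geq c_0>0$ as well. All norms below are taken over $|\xi|\leq L$.

\emph{Step 1: an estimate with loss.} The differences $z=m-u$ and $y=g^\e-g$ vanish initially and solve
\begin{align*}
(\p_t+m\cdot\n)z&=-z\cdot\n u-b^\e z+A^\e+e^{-t/\e}\bar\xi,\\
\cT y&=nb^\e y+n(b^\e-b)g-(z+\w\xi)\cdot\n_xg+\big(\xi\cdot\n z+(b^\e-b)\xi\big)\cdot\n_\xi g.
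\end{align*}
Differentiate the first equation up to $k+1$ times and the second up to $k$ times. By the Landau-Kolmogorov interpolation inequalities and $Y_2\leq1$, the commutators are bounded by $C_kY_k$, and $|\bar\xi|_{k+1}\leq C_k(1+Y_{k+1})$. Integration along characteristics and Gr\"onwall's lemma give
\begin{equation}\label{e:ladder}
Y_k(t)\leq C_k\e+C_k\int_0^te^{-\tau/\e}Y_{k+1}(\tau)\,d\tau,\qquad k\geq2.
\end{equation}

\emph{Step 2: an estimate without loss.} We claim that there is a constant $K$, independent of $k$, such that
\begin{equation}\label{e:top}
Y_k(t)\leq C_k\,\e^{-1}e^{Kt/\e}\qquad\text{for all }k.
\end{equation}
In this step $K$ denotes constants that depend only on $n$, $L$, $c_0$ and the bound on $|g^\e|_1$. Fix $s\geq3$. For a multi-index $\beta$ of length $s$ in $(x,\xi)$, set
\[
M_\beta=\w^{-1}\p^\beta m,\qquad \Gamma_\beta=\p^\beta g^\e-M_\beta\cdot\n_\xi g^\e,\qquad Z=\w^{-1}+\max_\beta|M_\beta|_0+\max_\beta|\Gamma_\beta|_0.
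\]
Here $M_\beta=0$ if $\beta$ contains a $\xi$-derivative. We have
\[
|\p^\beta g^\e|_0\leq KZ,\qquad |g^\e|_s+\w^{-1}|m|_s\leq C_sZ.
\]

By the chain rule, $\p^\beta\bar\xi$ equals $(\rho^\e)^{-1}\int(\xi-\bar\xi)\p^\beta g^\e\,d\xi$ plus products of at least two derivatives of moments of $g^\e$, of total order $s$. Interpolation between $C^1$ and $C^s$ bounds these products by $C_s(1+|g^\e|_s)^{(s-2)/(s-1)}$. Young's inequality then gives $|\p^\beta\bar\xi|_0\leq KZ+C_s$. Since $\dot\w=-\w/\e$ and $\e^{-1}\leq\w^{-1}\leq Z$, we deduce from \eqref{e:modsys} that
\begin{equation}\label{e:M}
|(\p_t+m\cdot\n)M_\beta|\leq\frac1\e|M_\beta+\p^\beta\bar\xi|+C_sZ\leq\Big(\frac K\e+C_s\Big)Z
\end{equation}
for purely spatial $\beta$. For the other $\beta$ the left side is zero.

Next, apply $\p^\beta$ to the equation for $g^\e$. Only one term contains $s+1$ derivatives of $m$:
\[
\cT\p^\beta g^\e=(\xi\cdot\n\p^\beta m)\cdot\n_\xi g^\e+O(C_sZ).
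\]
Indeed, every other nonlinear term has $i\leq s$ derivatives on $m$ and $l\leq s$ derivatives on $g^\e$, with $i+l\leq s+2$. Interpolation between $C^2$ and $C^s$ bounds it by $C_s(1+|m|_s+|g^\e|_s)$. On the other hand, $\cT\n_\xi g^\e$ is bounded, and
\[
\cT M_\beta=(\p_t+m\cdot\n)M_\beta+\xi\cdot\n\p^\beta m.
\]
The terms of order $s+1$ thus cancel in $\cT\Gamma_\beta$, and \eqref{e:M} yields $|\cT\Gamma_\beta|\leq(K/\e+C_s)Z$. Integrating along characteristics, we obtain
\[
Z(t)\leq\frac{C_s}\e+\Big(\frac K\e+C_s\Big)\int_0^tZ\,d\tau.
\]
This proves \eqref{e:top}.

\emph{Step 3: descent.} Increase $K$ so that $K=N+\frac12$ with an integer $N\geq1$. Inserting \eqref{e:top} into \eqref{e:ladder} repeatedly, we find
\[
Y_k\leq C_k\big(\e+\e^{i-1}e^{(K-i)t/\e}\big)\quad\text{for all }k\geq2,\qquad i=0,\dots,N.
\]
One more application gives $Y_k\leq C_k(\e+\e^N)\leq 2C_k\e$. For small $\e$ this implies $Y_2\leq\gamma/2$, so the solutions and the bounds extend to $[0,T]$. Finally, $u^\e=m+\w\bar\xi$.
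\end{proof}

\subsection{Stabilization of the profile}
For $\eta>0$ let $\O_\eta(t)=X_t(\{\rho_0\geq\eta\})$.

\begin{theorem}\label{t:V}
Let $f^\e$ be any admissible solutions of \eqref{e:V}. For every $\eta>0$ there is $\e_\eta>0$ such that, for $\e<\e_\eta$, the solution $f^\e$ is smooth over $\O_\eta(t)$, equation \eqref{e:m} has a smooth solution there, and for all $k$ and $t\leq T$
\begin{equation}\label{e:Vrate}
\|m^\e-u\|_{C^k(\O_\eta(t))}+\|u^\e-u\|_{C^k(\O_\eta(t))}+\|g^\e-g\|_{C^k(\O_\eta(t)\times\R^n)}\leq C_{k,\eta}\,\e.
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] If $\rho_0>0$, then \eqref{e:Vrate} holds on all of $\O$, condition \eqref{e:nonosc} holds for small $\e$, and $W_1(g^\e,g)\leq C\e$.
\item[(ii)] In general, let $\eta=\eta(\e)\to0$ slowly enough, and extend $m^\e$ outside $\O_\eta(t)$ in any measurable way. Then $\sup_{t\leq T}\|g^\e-g\|_{L^1(\O\times\R^n)}\to0$.
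\end{itemize}
\end{theorem}

\begin{proof}
Choose $0\leq\tilde g_0\in C_c^\infty$ with a positive marginal such that $\tilde g_0=g_0$ wherever $\rho_0\geq\eta/2$. By Lemma~\ref{l:weak}, we may apply Proposition~\ref{p:frozen} to $\tilde g_0$ and to the fields $a^\e,b^\e$ generated by $f^\e$. Denote the resulting solution by $\tilde f$, and its density and velocity by $\tilde\rho,\tilde u$. We will show that $f^\e=\tilde f$ over a neighborhood of $\O_\eta(t)$.

Let $d=q-2f^\e\tilde f+\tilde f^2\geq(f^\e-\tilde f)^2$. Since $\tilde f$ is smooth, \eqref{e:V} and \eqref{e:q} imply
\[
\p_td+v\cdot\n_xd+\n_v\cdot(\mathsf Fd)=n\Big(b^\e+\frac1\e\Big)d-\frac2\e(f^\e-\tilde f)(u^\e-\tilde u)\cdot\n_v\tilde f.
\]
We also have the identity
\[
\tilde\rho\,(u^\e-\tilde u)=\int(v-u^\e)(f^\e-\tilde f)\,dv,
\]
which holds even where $\rho^\e=0$. As $\tilde\rho\geq c_0$ and the supports are bounded, the $v$-integral of the right side of the equation for $d$ is at most $C_\e\int d\,dv$.

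On the support of $d$ we have $|v-u|\leq C\e$. So, for $C_1$ large and independent of $\e$, the weight
\[
\Theta=\big(\rho_0\circ X_t^{-1}-\tfrac\eta2-C_1\e t\big)_+^2
\]
satisfies $\p_t\Theta+v\cdot\n\Theta\leq0$ on that support. Hence $\int\Theta d\leq C_\e\int_0^t\int\Theta d$, since $\Theta d=0$ initially. It follows that $\Theta d\equiv0$. For small $\e$, therefore, $f^\e=\tilde f$ over $\{\rho_0\circ X_t^{-1}>3\eta/4\}$. On this set $u^\e=\tilde u$, so the modulated velocity of $\tilde f$ solves \eqref{e:m}. The solutions of \eqref{e:g} with data $g_0$ and $\tilde g_0$ also agree there. This proves \eqref{e:Vrate}.

For (i), take $\eta=\min\rho_0$ and use the common compact support of the profiles. For (ii), note that $g^\e$ and $g$ have unit mass, and that the mass of $g$ outside $\O_\eta(t)$ is at most $\eta|\O|$. Thus $\|g^\e-g\|_{L^1}\leq C_\eta\e+2\eta|\O|$.
\end{proof}

\section{Sharpness for the Vlasov scheme}\label{s:ex}

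In this section $\phi\equiv1$ and $u_0=0$, so that $u\equiv0$ and $\rho\equiv\rho_0$. The total momentum $a^\e$ is conserved, and $|v|\leq C\e$ on the support of $f^\e$ by Lemma~\ref{l:weak}. The flux $j=\rho^\e u^\e$ satisfies
\begin{equation}\label{e:j}
\p_t\rho^\e+\n\cdot j=0,\qquad \p_tj+\n\cdot\int v\otimes v\,f^\e\,dv=a^\e\rho^\e-j.
\end{equation}

\subsection{The rate}
Let $g_0=\rho_0(x)G(\xi)$, where $\rho_0>0$, $\p_1\rho_0\not\equiv0$, and $G\in C_c^\infty$ is a probability density with mean $e_1$. Then $a^\e=\e e_1$. Testing \eqref{e:j} with smooth functions gives $\rho^\e=\rho_0+O(\e)$, then $j=\e e_1\rho_0+O(\e^2)$, and finally
\[
\rho^\e-\rho_0=-\e t\,\p_1\rho_0+O(\e^2)
\]
in distributions. Hence $W_1(g^\e,g)\geq W_1(\rho^\e,\rho)\geq c\,t\e$ for fixed $t>0$ and small $\e$. The rate in Theorem~\ref{t:V} cannot be improved.

\subsection{The role of vacuum}
The conclusions of \cite[Theorem 3.2]{CST} include a uniform $W^{2,\infty}$ bound on $m^\e$ and the convergence $W_1(g^\e,g)\to0$. We show that these two statements can be incompatible when $\rho_0$ vanishes. Let $n=1$, let $G\in C_c^\infty(\R)$ be an even probability density, and put
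\begin{equation}\label{e:example}
\rho_0(x)=c\exp(-|\sin x|^{-1/4}),\qquad g_0(x,\xi)=\rho_0(x)\,G(\xi+\operatorname{sgn}\sin x).
\end{equation}
This profile is smooth, non-negative and compactly supported, and so $|\p_xg_0|\leq Cg_0^{1/2}$. It thus meets the hypotheses that \cite{CST} places on the data.

\begin{theorem}\label{t:vac}
Let $f^\e$ be admissible solutions with data \eqref{e:example}, and fix $t>0$. Define $g^\e(t)$ by \eqref{e:mod}, using any centers $m^\e$ with $\sup_\e\|\p_x^2m^\e\|_\infty<\infty$. Then, for all small $\e$,
\[
W_1(g^\e(t),g(t))\geq e^{t/(2\e)}.
\]
\end{theorem}

\begin{proof}
Here $a^\e=0$. Write $m=m^\e$. We have $\int|\xi|g^\e=\e^{-1}e^{t/\e}\int|v-m|f^\e$, while $\int|\xi|g$ is finite. It therefore suffices to rule out that
\begin{equation}\label{e:contra}
\int|v-m|f^\e(t)\,dv\,dx\leq e^{-t/(2\e)}
\end{equation}
along a sequence $\e\to0$.

Put $\ell=\e^{2/3}$ and $D=\{\ell\leq|x|\leq2\ell\}$. For $\ell/2\leq|x|\leq3\ell$ we have
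\[
|(\log\rho_0)'|\leq C\e^{-5/6},\qquad\rho_0\geq c\exp(-C\e^{-1/6}).
\]
So $\rho_0$ changes by a bounded factor over distances $O(\e)$, and mass travels at speed at most $C\e$. Cutting $D$ into intervals of length comparable to $\e$, we see that on $[0,t]$
\begin{equation}\label{e:mass}
\int_D\frac{\rho^\e}{\rho_0}\,dx\leq C\ell.
\end{equation}
Likewise, each component of $D$ carries $\rho^\e$-mass at least $\exp(-C\e^{-1/6})$. By \eqref{e:contra}, each component then contains a point where $|m|\leq C\e$. The bound on $m''$ now gives $|m|\leq C\e$ and $|m'|\leq C\e^{1/3}$ on $[-2\ell,2\ell]$.

Choose an odd $\zeta\in C_c^\infty(\{1<|y|<2\})$ with $\int y\zeta=0$ and $\int\zeta\operatorname{sgn}y=1$. Put $\theta=\zeta(x/\ell)/\rho_0$, so that $|\theta|\leq C/\rho_0$ and $|\theta'|\leq C\e^{-5/6}/\rho_0$. Initially $j=-\e\rho_0\operatorname{sgn}x$ on $D$. Testing the two equations in \eqref{e:j} with $\theta m$ and $\theta$, respectively, and using \eqref{e:mass}, we obtain
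\begin{align*}
\int\theta m\rho^\e(t)\,dx&=\int\zeta(x/\ell)\,m\,dx+O(\e^{7/6}\ell)=O(\e^{7/6}\ell),\\
\int\theta j(t)\,dx&=-e^{-t}\e\ell+O(\e^{7/6}\ell).
\end{align*}
In the first line we used that $\zeta$ annihilates affine functions, so that the integral against $m$ is $O(\ell^3)$. The two left sides thus differ by at least $\frac12e^{-t}\e\ell$ for small $\e$. But by \eqref{e:contra} they differ by at most $|\theta|_0e^{-t/(2\e)}=o(\e\ell)$. This is a contradiction.
\end{proof}

For these data Theorem~\ref{t:V} still gives $g^\e\to g$ in $L^1$, and smoothly away from the two vacuum points.

\end{document}
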